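\documentclass[paper=A4,fontsize=11pt]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Reconstructing the Functional Integral from Solutions of the Wetterich Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

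\begin{abstract}
The reconstruction problem of the functional renormalisation group is solved for bosonic fields with trace-class regulators, which include the usual regulators on compact spacetimes of any dimension.
Every solution of the Wetterich equation that exists up to arbitrarily large scales is shown to be the effective average action of exactly one positive measure.
No ultraviolet cutoff, growth condition or fixed point is assumed.
We also prove uniqueness for the initial value problem and a conditional reconstruction theorem in infinite volume.
Finally, the classical action is shown to determine the solution in finite but not in infinite dimensions.
\end{abstract}

\section{Introduction}
In the functional renormalisation group, a quantum field theory is commonly specified by a solution of a differential equation rather than by a measure.
The equation is that of Wetterich \cite{Wetterich,Morris},
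\begin{equation}
\label{eq:Formal}
\partial_k \Gamma_k = \frac12 \Tr \left[ \partial_k R_k \left( D^2 \Gamma_k + R_k \right)^{-1} \right] ,
\end{equation}
and a solution that exists for arbitrarily large $k$ is regarded as an ultraviolet complete theory.
The asymptotic safety programme rests on this point of view.
However, equation \eqref{eq:Formal} makes no reference to the functional integral from which it is derived.
Whether a given solution belongs to a functional integral at all, and to which one, is known as the \emph{reconstruction problem}.

The problem was formulated by Manrique and Reuter \cite{MR}, who treated it at one loop with an ultraviolet cutoff.
Morris and Slade \cite{MS} gave exact relations to Wilsonian bare actions at the level of formal functional integrals; see also \cite{FPS}, and \cite{Benedetti} for a recent appearance of the problem.
Among rigorous results, Ziebell \cite{Ziebell} derived \eqref{eq:Formal} from a given measure in infinite dimensions and identified the limit $k \to \infty$ with the classical action.
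Solutions have also been constructed directly from flow equations, locally in Lorentzian signature \cite{DP} and for the hierarchy of $n$-point functions \cite{Kopper}.
None of these works shows that an arbitrary solution comes from a measure.

In this work we prove that it does.
The fields range over a Hilbert space, the regulator is of trace class, and $D^2\Gamma_k + R_k$ is positive and invertible.
Nothing is assumed about large fields or about the behaviour of $\Gamma_k$ as $k \to \infty$.
Theorem \ref{thm:Reconstruction} then produces a unique positive measure, free of any ultraviolet cutoff, that generates $\Gamma_k$ at all scales at once.
Fermions, gauge fields and gravity are not treated.
For translation invariant regulators in infinite volume we need additional clustering hypotheses.

Section \ref{sec:Preliminaries} fixes the notions of measure, regulator and solution.
In section \ref{sec:Sources} we study the set of sources attained by a solution, and in section \ref{sec:Uniqueness} we prove that a solution is determined by its value at a finite ultraviolet scale.
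The reconstruction theorem follows in section \ref{sec:Reconstruction}, and infinite volume is discussed in section \ref{sec:InfiniteVolume}.
Section \ref{sec:Classical} shows that, in infinite dimensions, the classical action cannot replace the measure as the boundary condition at $k = \infty$.

The method reverses that of \cite{Ziebell}, where convex duality and Cameron-Martin shifts lead from a generating functional $Z_k$ to $\Gamma_k$.
We start from $\Gamma_k$ and define $Z_k$ by duality.
It solves a backward heat equation, but only on an unknown $k$-dependent set of sources.
We first show that the associated Gaussian process never leaves this set.
Next, convexity of $\ln Z_k$ gives an entropy bound which turns the heat equation into a mean value property.
A Cameron-Martin shift then exhibits $Z_k$ as a limit of Laplace transforms.

The link between \eqref{eq:Formal} and the heat equation is well known \cite{Morris,MS}.
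For positive solutions of the standard heat equation on all of $\R^n$, the mean value property and the Laplace representation go back to Widder \cite{Widder1,Widder2}; see also \cite{LZ}.
Our last step adapts a Martin boundary argument, studied in infinite dimensions by F\"ollmer \cite{Foellmer}, which presupposes the mean value property.
The main new ingredients are therefore the first two steps.
They need neither a Harnack inequality nor a non-degenerate regulator.

\section{Preliminaries and Conventions}
\label{sec:Preliminaries}
Throughout, $\HH$ is a real separable Hilbert space which is identified with its dual.
We fix an orthonormal basis $(e_j)$, write $\DD$ for its linear span and $P_n$ for the projection onto the first $n$ basis vectors.
Derivatives on $\HH$ are Fr\'echet derivatives, and positive operators are understood to be symmetric.
If $\HH$ is finite-dimensional, the index set $\N$ is to be replaced by a finite one.

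\subsection{Measure Theory}
The measures of quantum field theory do not live on the space of mean fields, so we work with coordinates.
For $\xi \in \R^\N$ let $\xi^n = \sum_{j \le n} \xi_j e_j$.

\begin{definition}
A \textbf{field measure} is a $\sigma$-finite Borel measure $\mu$ on $\R^\N$ which is equivalent to a probability measure $\pi$ satisfying, for some $K$,
\begin{equation}
\label{eq:Covariance}
\int \ip{f}{\xi^n}^2 \, \dd \pi \le K |f|^2 \qquad \text{for all } f \in \HH, \ n \in \N .
\end{equation}
For $f \in \HH$ and a non-negative trace-class operator $A$ we set
\[
\xi(f) = \lim_{n \to \infty} \ip{f}{\xi^n} , \qquad A(\xi,\xi) = \lim_{n \to \infty} \ip{\xi^n}{A \xi^n} .
\]
The \textbf{Laplace transform} of $\mu$ is $L_\mu(f) = \int e^{\xi(f)} \dd \mu \in (0,\infty]$.
\end{definition}

By \eqref{eq:Covariance} the two limits exist in $L^2(\pi)$ and $L^1(\pi)$ respectively.
As limits in probability they do not depend on the choice of $\pi$.
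Moreover, $\sum_j a_j \xi_j^2 < \infty$ almost everywhere for every summable positive sequence $(a_j)$, so that $\mu$ lives on a Hilbert-Schmidt extension of $\HH$.

\begin{lemma}
\label{lem:Laplace}
Let $\mu$ and $\mu'$ be field measures.
\begin{enumerate}[label=(\roman*)]
\item $L_\mu$ is convex and lower semicontinuous.
\item If $L_\mu$ and $L_{\mu'}$ are finite and equal on a non-empty open set, then $\mu = \mu'$.
\item If $X$ is a centred Gaussian vector in $\HH$ with covariance $C$, then
$\E L_\mu(f + X) = \int \exp [ \xi(f) + \frac12 C(\xi,\xi) ] \, \dd \mu$ for all $f \in \HH$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $f \mapsto \xi(f)$ is linear and continuous into $L^2(\pi)$, so (i) follows from Fatou's lemma.
For (ii), let $J$ lie in the open set.
The finite-dimensional marginals of the finite measures $e^{\xi(J)} \mu$ and $e^{\xi(J)} \mu'$ have the same Laplace transforms near zero.
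Hence these measures coincide, and so do $\mu$ and $\mu'$.

For (iii), note that $\ip{X}{\xi^n}$ converges in $L^2$ of the product of $\pi$ with the law of $X$, and hence almost everywhere along a subsequence.
For almost every fixed $X$ the limit is $\xi(X)$.
For almost every fixed $\xi$ it is a centred Gaussian variable of variance $C(\xi,\xi)$.
Tonelli's theorem gives the claim.
\end{proof}

\begin{lemma}
\label{lem:Limit}
Let $V \subseteq \HH$ be an open neighbourhood of zero and $L : V \to (0,\infty)$ continuous.
Let $Y_n$ be random vectors in $\HH$ with $\E e^{\ip{f}{Y_n}} \to L(f)$ for all $f \in V \cap \DD$.
Then the coordinates of $Y_n$ converge in law to a probability field measure $\pi$, and $L_\pi = L$ on $V$.
\end{lemma}
\begin{proof}
The finite-dimensional marginals eventually have bounded exponential moments and are therefore tight.
If $f \in V \cap \DD$, then $(1+\epsilon) f \in V$ for some $\epsilon > 0$, so the variables $e^{\ip{f}{Y_n}}$ are eventually uniformly integrable.
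Thus every limit point has Laplace transform $L$ on the corresponding part of $V \cap \DD$.
The marginals consequently converge, and Kolmogorov's theorem yields $\pi$.
Since $L$ is bounded near zero, the inequality $x^2 \le e^x + e^{-x}$ gives \eqref{eq:Covariance}.
Finally, for $f \in V$ and small $\epsilon$ the numbers $L((1+\epsilon) P_n f)$ are eventually bounded.
Uniform integrability gives $L_\pi(f) = \lim L(P_n f) = L(f)$.
\end{proof}

We shall use the Cameron-Martin theorem \cite[Section 2.4]{Bogachev} in the following form.
If $X$ is a centred Gaussian vector in $\HH$ with covariance $C$, then for all $g \in \HH$ and all measurable $F \ge 0$,
\begin{equation}
\label{eq:CM}
\E \left[ F(X) e^{\ip{g}{X}} \right] = e^{\frac12 \ip{g}{Cg}} \, \E F(X + Cg) .
\end{equation}

\subsection{Regulators and Solutions}
\begin{definition}
A \textbf{regulator} on an interval $I \subseteq \R$ is a family $(R_k)_{k \in I}$ of non-negative trace-class operators on $\HH$ with $R_l - R_k = \int_k^l \dot R_t \, \dd t$, where $\dot R_t \ge 0$ is piecewise continuous in trace norm.
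It is \textbf{divergent} if $\sup I = \infty$ and $\ip{\phi}{R_k \phi} \to \infty$ as $k \to \infty$ for every $\phi \neq 0$.
\end{definition}

\begin{example}
\label{ex:Manifold}
Let $\HH$ be the Sobolev space $H^1$ of a closed Riemannian manifold of dimension $d$, with $|\phi|^2 = \int ( |\nabla \phi|^2 + \phi^2 )$, and let $(e_j)$ consist of eigenfunctions of the Laplacian.
The quadratic form $\int \phi \, r_k(-\Delta) \phi$ corresponds to $R_k = (1 - \Delta)^{-1} r_k(-\Delta)$.
Both the Litim choice $r_k(z) = (k^2 - z)_+$ and the exponential choice $r_k(z) = z / (e^{z/k^2} - 1)$ give divergent regulators on $(0,\infty)$.
By Weyl's law, field measures live on the space of distributions $H^{-a}$ for every $a > d/2 - 1$.
\end{example}

\begin{definition}
\label{def:Solution}
A \textbf{solution} consists of a non-empty open convex set $\UU \subseteq \HH$ and a function $\Gamma : I \times \UU \to \R$ with the following properties.
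\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ and its first three field derivatives are jointly continuous in $(k,\phi)$.
\item $D^2 \Gamma_k(\phi) + R_k$ is positive and has a bounded inverse $G_k(\phi)$.
\item For all $k \in I$, $\phi \in \partial \UU$ and $\chi \in \UU$, $\ip{D\Gamma_k(\phi + \theta(\chi - \phi))}{\chi - \phi} \to - \infty$ as $\theta \downarrow 0$.
\item For all $k, l \in I$ and $\phi \in \UU$,
\begin{equation}
\label{eq:Wetterich}
\Gamma_l(\phi) - \Gamma_k(\phi) = \frac12 \int_k^l \Tr \left[ \dot R_t \, G_t(\phi) \right] \dd t .
\end{equation}
\end{enumerate}
The solution is \textbf{complete} if the regulator is divergent.
\end{definition}

\begin{remark}
The main case is $\UU = \HH$, in which (iii) is void.
Other domains are admitted in order to include bounded spins, for which (iii) is the usual steepness condition.
Field-independent terms in the flow equation, such as the normalisation term in \cite{Ziebell}, are removed by adding a function of $k$ to $\Gamma_k$.
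\end{remark}

\subsection{Martingales}
Given $s < l$ in $I$, we put $X_t = \int_s^t \dot R_u^{1/2} \dd B_u$ for $t \in [s,l]$, where $B$ is a cylindrical Brownian motion.
This is a continuous process in $\HH$, and $X_t$ is centred Gaussian with covariance $R_t - R_s$.
It\^o's formula in Hilbert space holds for every function $u$ such that $u$, $\partial_t u$, $Du$ and $D^2 u$ are continuous \cite[Theorem 2.4]{BNVW}.
In particular, if
\begin{equation}
\label{eq:Heat}
\partial_t u + \frac12 \Tr \left[ \dot R_t \, D^2 u \right] = 0 ,
\end{equation}
then $u(t, J + X_t)$ is a continuous local martingale with differential $\ip{Du}{\dd X_t}$.
Using smooth cutoff functions, the same holds on an open subset of $I \times \HH$ before the process leaves it.
Derivatives in the scale are always taken between the jumps of $\dot R$, and It\^o's formula is applied on each such interval in turn.

\section{A Theorem on the Range of the Sources}
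\label{sec:Sources}
In this and the next two sections, $\Gamma$ is a fixed solution.
For $\phi \in \UU$ and $J \in \HH$ define
\begin{equation}
\label{eq:Dual}
E_k(\phi) = \Gamma_k(\phi) + \frac12 \ip{\phi}{R_k \phi} , \qquad
W_k(J) = \sup_{\phi \in \UU} \left[ \ip{J}{\phi} - E_k(\phi) \right] , \qquad
Z_k = e^{W_k} .
\end{equation}
The functions $W_k$ and $Z_k$ are convex and lower semicontinuous, and they may take the value $\infty$.
The set of attained sources is
\[
\Omega_k = DE_k(\UU) , \qquad \Omega = \{ (k,J) : k \in I, \ J \in \Omega_k \} .
\]
For the models of \cite{Ziebell} one has $\Omega_k = \HH$ by construction.
For an arbitrary solution we have no such information, and this is the first obstacle.

\begin{lemma}
\label{lem:Heat}
The set $\Omega$ is open in $I \times \HH$.
On $\Omega$, the function $Z$ and each of its directional derivatives $\ip{a}{DZ}$, $a \in \HH$, have the regularity required by It\^o's formula and solve \eqref{eq:Heat}.
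\end{lemma}
\begin{proof}
By (ii), $E_k$ is strictly convex, so $DE_k$ is injective.
By the implicit function theorem $\Omega$ is open, and the inverse $m_k = (DE_k)^{-1}$ is jointly continuous together with its first two derivatives in $J$.
The supremum in \eqref{eq:Dual} is attained at $m_k(J)$.
Consequently $DW_k = m_k$, $D^2 W_k = G_k(m_k)$ and
\begin{equation}
\label{eq:WFlow}
\partial_k W_k = - (\partial_k E_k)(m_k) = - \frac12 \Tr \left[ \dot R_k D^2 W_k \right] - \frac12 \ip{DW_k}{\dot R_k DW_k} .
\end{equation}
This is \eqref{eq:Heat} for $Z$.
The right-hand side has a jointly continuous derivative in $J$, so the equation may be differentiated in the direction $a$.
\end{proof}

\begin{remark}
\label{rem:Converse}
The calculation can be read backwards.
Let $Z > 0$ solve \eqref{eq:Heat} on $I \times \HH$ and have three jointly continuous derivatives in $J$.
Suppose that $D^2 \ln Z_k$ is positive and boundedly invertible and that $D \ln Z_k$ maps $\HH$ onto an open convex set $\UU$ independent of $k$.
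Then the convex conjugate of $\ln Z_k$, minus $\frac12 \ip{\phi}{R_k \phi}$, has properties (i), (ii) and (iv) on $\UU$.
\end{remark}

\begin{lemma}
\label{lem:Steep}
Let $k \in I$, $J \notin \Omega_k$ and $J_0 \in \Omega_k$.
There is a $\delta > 0$ such that
\[
\ip{a}{DZ_{k_n}(J_n)} \to + \infty
\]
whenever $|a - (J - J_0)| < \delta$ and $(k_n,J_n)$ is a sequence in $\Omega$ converging to $(k,J)$.
\end{lemma}
\begin{proof}
Let $\phi_n = m_{k_n}(J_n)$.
We first show that $|\phi_n| \to \infty$.
Otherwise a subsequence converges weakly to some $\phi \in \overline{\UU}$.
For $\psi \in \UU$, convexity gives $\ip{DE_{k_n}(\psi) - J_n}{\psi - \phi_n} \ge 0$.
The first entry converges in norm, so $\ip{DE_k(\psi) - J}{\psi - \phi} \ge 0$.
Taking $\psi = \phi + \theta(\chi - \phi)$ with $\chi \in \UU$ and $0 < \theta \le 1$, we obtain
\[
\ip{DE_k(\phi + \theta(\chi - \phi))}{\chi - \phi} \ge \ip{J}{\chi - \phi} .
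\]
If $\phi \in \partial \UU$, this contradicts (iii).
If $\phi \in \UU$, letting $\theta \to 0$ and varying $\chi$ gives $DE_k(\phi) = J$, which contradicts $J \notin \Omega_k$.

Since $W$ is continuous on the open set $\Omega$, there are $\delta, K > 0$ such that $W_{k'} \le K$ on the closed ball of radius $3\delta$ around $J_0$ for all $k'$ near $k$.
Inserting a fixed $\phi$ into \eqref{eq:Dual} and enlarging $K$, we also have $W_{k'}(J') \ge -K$ for all $(k',J')$ near $(k,J)$.
For $|h| \le 3\delta$ and large $n$, convexity now gives
\[
K \ge W_{k_n}(J_0 + h) \ge - K + \ip{\phi_n}{J_0 + h - J_n} .
\]
Hence $\ip{\phi_n}{J_n - J_0} \ge 3 \delta |\phi_n| - 2K$, and therefore $\ip{\phi_n}{a} \ge \delta |\phi_n| - 2K$ for large $n$.
The claim follows because $DZ_{k_n}(J_n) = Z_{k_n}(J_n) \phi_n$ and $Z_{k_n}(J_n) \ge e^{-K}$.
\end{proof}

\begin{lemma}
\label{lem:Extension}
The set $\Omega_k$ is the interior of $\{ W_k < \infty \}$.
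If $F : \HH \to [0,\infty]$ is convex, lower semicontinuous and equal to $Z_k$ on $\Omega_k$, then $F = Z_k$ everywhere.
\end{lemma}
\begin{proof}
Let $J_0 \in \Omega_k$, $J \notin \Omega_k$ and $J_\theta = J_0 + \theta(J - J_0)$.
Let $\theta_* \in (0,1]$ be the first positive parameter with $J_{\theta_*} \notin \Omega_k$.
The functions $F(J_\theta)$ and $Z_k(J_\theta)$ agree on $[0,\theta_*)$.
Being convex and lower semicontinuous in $\theta$, they also agree at $\theta_*$.
By lemma \ref{lem:Steep}, their common derivative tends to $+\infty$ as $\theta \uparrow \theta_*$, so both are infinite for $\theta > \theta_*$.
Thus $F(J) = Z_k(J)$, and $J$ is not an interior point of $\{ W_k < \infty \}$.
\end{proof}

In particular, $W_k$ determines $\Omega_k$, the domain $\UU = DW_k(\Omega_k)$ and the function $\Gamma_k$, the latter through
\begin{equation}
\label{eq:Inverse}
\Gamma_k(\phi) = \sup_{J \in \HH} \left[ \ip{J}{\phi} - W_k(J) \right] - \frac12 \ip{\phi}{R_k \phi} .
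\end{equation}

\begin{theorem}
\label{thm:NoExit}
Let $(s,J) \in \Omega$ and $l \in I$ with $l > s$.
Almost surely, $(t, J + X_t) \in \Omega$ for all $t \in [s,l]$.
\end{theorem}
\begin{proof}
Let $\tau$ be the first time in $[s,l]$ at which the process is outside $\Omega$, with $\tau = \infty$ if there is none.
Let $\tau_n$ be the minimum of $l$ and the first time at which the distance to the complement of $\Omega$ is at most $1/n$.
On the event $\{ \tau \le l \}$ we have $\tau_n < \tau$ and $\tau_n \uparrow \tau$.

Fix $a \in \HH$ and put $N^a_t = \ip{a}{DZ_t(J + X_t)}$ for $t < \tau$.
By lemma \ref{lem:Heat}, $N^a$ stopped at $\tau_n$ is a local martingale.
For $b \in \N$, let $\sigma_b$ be the first time at which $N^a \le -b$.
A local martingale that is bounded below is a supermartingale, so $\E N^a_{\tau_n \wedge \sigma_b} \le N^a_s$.
By Fatou's lemma, $\liminf_n N^a_{\tau_n \wedge \sigma_b} < \infty$ almost surely.
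A continuous path on $[s,\tau)$ that tends to $+\infty$ is bounded below, so it avoids $(-\infty,-b]$ for some $b$.
It follows that
\[
\left\{ \tau \le l \text{ and } N^a_t \to + \infty \text{ as } t \uparrow \tau \right\}
\]
is a null event.
By lemma \ref{lem:Steep}, the union of these events over a countable dense set of vectors $a$ is all of $\{ \tau \le l \}$.
\end{proof}

Thus the equation itself enforces the growth of $\Gamma_k$ at large fields.

\begin{corollary}
If $R_k - R_s$ is injective for some $s < k$, then $DE_k : \UU \to \HH$ is bijective.
\end{corollary}
\begin{proof}
The Gaussian vector $X_k$ has full support, so $\Omega_k$ is dense by theorem \ref{thm:NoExit}.
By lemma \ref{lem:Extension} it is also open and convex.
Hence $\Omega_k = \HH$.
\end{proof}

\section{A Uniqueness Theorem}
\label{sec:Uniqueness}
We now know that $Z_t(J + X_t)$ is a positive local martingale.
The second obstacle is that it could lose mass, as we have no bound on the growth of $Z$.
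In infinite dimensions $Z$ need not even be bounded on bounded subsets of $\Omega$.
The remedy is to compare the process with its translates.

\begin{theorem}
\label{thm:MeanValue}
For all $s < l$ in $I$ and all $J \in \HH$,
\begin{equation}
\label{eq:MeanValue}
Z_s(J) = \E Z_l(J + X_l) ,
\end{equation}
where $X_l$ is centred Gaussian with covariance $R_l - R_s$.
\end{theorem}
\begin{proof}
The right-hand side is convex and lower semicontinuous in $J$.
By lemma \ref{lem:Extension}, we may therefore assume $J \in \Omega_s$.
Choose $r, K > 0$ such that $J + f \in \Omega_s$ and $Z_s(J + f) \le K Z_s(J)$ whenever $|f| \le r$.
Set
\[
M_t = \frac{Z_t(J + X_t)}{Z_s(J)} , \qquad \phi_t = DW_t(J + X_t) .
\]
By theorem \ref{thm:NoExit}, both are continuous on $[s,l]$, and $\dd M_t = M_t \ip{\phi_t}{\dd X_t}$.

Let $|f| \le r$.
The same theorem, applied at $J + f$, shows that $Z_t(J + f + X_t)$ is a positive local martingale and hence a supermartingale.
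Convexity of $W_t$ gives
\[
Z_t(J + f + X_t) \ge Z_t(J + X_t) \, e^{\ip{f}{\phi_t}} .
\]
Taking expectations, we find
\[
\E \left[ M_t \, e^{\ip{f}{\phi_t}} \right] \le \frac{Z_s(J + f)}{Z_s(J)} \le K .
\]
Using $x^2 \le e^x + e^{-x}$ and rescaling, we obtain $\E [ M_t \ip{f}{\phi_t}^2 ] \le 2 K r^{-2} |f|^2$ for all $f \in \HH$.
Summing over an eigenbasis of $\dot R_t$ gives
\begin{equation}
\label{eq:Energy}
\E \left[ M_t \ip{\phi_t}{\dot R_t \phi_t} \right] \le 2 K r^{-2} \Tr \dot R_t .
\end{equation}

Let $\tau_n$ be the minimum of $l$ and the first time at which $|\ln M_t| + |\phi_t| \ge n$.
Then $\E M_{\tau_n} = 1$, and almost surely $\tau_n = l$ for large $n$.
It\^o's formula and \eqref{eq:Energy} yield
\[
\E \left[ M_{\tau_n} \ln M_{\tau_n} \right]
= \frac12 \E \int_s^{\tau_n} M_t \ip{\phi_t}{\dot R_t \phi_t} \, \dd t
\le K r^{-2} \Tr \left[ R_l - R_s \right] .
\]
The variables $M_{\tau_n}$ are thus uniformly integrable, and $\E M_l = 1$.
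\end{proof}

\begin{corollary}
\label{cor:Uniqueness}
Two solutions with the same regulator that coincide at a scale $l$ coincide at all scales $k \le l$.
\end{corollary}
\begin{proof}
$\Gamma_l$ determines $Z_l$, which determines $Z_k$ by \eqref{eq:MeanValue} and then $\Gamma_k$ by \eqref{eq:Inverse}.
\end{proof}

\begin{remark}
For $\UU = \HH$, no boundary condition at infinite field strength is therefore needed, and there is no freedom to impose one.
The linear heat equation behaves differently, since its initial value problem has many solutions of unrestricted growth.
\end{remark}

\section{The Reconstruction Theorem}
\label{sec:Reconstruction}
\begin{lemma}
\label{lem:Resolvent}
Let the regulator be divergent, fix $s \in I$ and $f \in \HH$, and set $C_l = R_l - R_s$ and $g_l = (1 + C_l)^{-1} f$.
Then $|g_l|^2 + \ip{g_l}{C_l g_l} \to 0$ as $l \to \infty$.
\end{lemma}
\begin{proof}
The quantity in question equals $\ip{f}{g_l} \le |f|^2$.
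Let $g$ be the weak limit of $g_l$ along some sequence $l \to \infty$.
For fixed $t$, monotonicity of $C_l$ and weak lower semicontinuity give $\ip{g}{C_t g} \le |f|^2$.
Since the regulator is divergent, $g = 0$.
Hence $\ip{f}{g_l} \to 0$.
\end{proof}

\begin{theorem}[Reconstruction]
\label{thm:Reconstruction}
Let $\Gamma$ be a complete solution.
Then there is exactly one field measure $\mu$ such that
\begin{equation}
\label{eq:Reconstruction}
Z_k(J) = \int \exp \left[ \xi(J) - \frac12 R_k(\xi,\xi) \right] \dd \mu(\xi)
\end{equation}
for all $k \in I$ and $J \in \HH$.
By \eqref{eq:Inverse}, $\Gamma_k$ is thus the effective average action of $\mu$ at every scale.
\end{theorem}
\begin{proof}
Fix $(s,J) \in \Omega$ and let $l > s$.
By theorem \ref{thm:MeanValue}, $Z_l(J + X_l)/Z_s(J)$ is a probability density.
We denote expectations with respect to it by $\E_l$ and set $Y_l = (1 + C_l)^{-1} X_l$.
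For $f \in \HH$ and $g_l$ as in lemma \ref{lem:Resolvent}, we have $\ip{f}{Y_l} = \ip{g_l}{X_l}$ and $C_l g_l = f - g_l$.
Equations \eqref{eq:CM} and \eqref{eq:MeanValue} then give
\begin{equation}
\label{eq:Shift}
\E_l \, e^{\ip{f}{Y_l}} = e^{\frac12 \ip{g_l}{C_l g_l}} \, \frac{Z_s(J + f - g_l)}{Z_s(J)} .
\end{equation}
If $J + f \in \Omega_s$, the right-hand side tends to $Z_s(J + f)/Z_s(J)$ by lemma \ref{lem:Resolvent}.
By lemma \ref{lem:Limit}, the laws of $Y_l$ converge to a probability field measure $\pi$ with this Laplace transform on $\Omega_s - J$.
Define
\[
\rho_s = Z_s(J) \, e^{-\xi(J)} \, \pi .
\]
This is a field measure whose Laplace transform equals $Z_s$ on $\Omega_s$.
By lemmas \ref{lem:Laplace}(i) and \ref{lem:Extension}, it equals $Z_s$ on all of $\HH$.

We have now constructed $\rho_k$ for every $k \in I$, and it remains to compare different scales.
For $s < k$, lemma \ref{lem:Laplace}(iii) and theorem \ref{thm:MeanValue} show that
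\[
\int \exp \left[ \xi(f) + \frac12 (R_k - R_s)(\xi,\xi) \right] \dd \rho_k = \E Z_k(f + X_k) = Z_s(f) .
\]
By lemma \ref{lem:Laplace}(ii), $\exp [ \frac12 (R_k - R_s)(\xi,\xi) ] \rho_k = \rho_s$.
Hence $\mu = \exp [ \frac12 R_k(\xi,\xi) ] \rho_k$ does not depend on $k$ and satisfies \eqref{eq:Reconstruction}.
Uniqueness follows from lemma \ref{lem:Laplace}(ii) as well.
\end{proof}

\begin{remark}
The reconstruction is explicit, since the law of $Y_l$ is given in terms of $\Gamma_l$ and a Gaussian measure.
If $I = (0,\infty)$ and $\Tr R_k \to 0$ as $k \to 0$, monotone convergence shows that $\mu$ has total mass $\lim_{k \to 0} \exp [ - \inf E_k ]$.
It can therefore be normalised precisely when $\inf E_k$ stays bounded below.
\end{remark}

\begin{remark}
Without completeness, \eqref{eq:CM} and \eqref{eq:MeanValue} limit how far a solution can extend into the ultraviolet.
Let $J \in \Omega_s$, $g \in \HH$ and $f = C_l g$.
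Then $\theta \mapsto W_s(J + \theta f) - W_s(J) + \frac12 \theta^2 \ip{g}{f}$ is the cumulant generating function of $\ip{g}{X_l}$ under $\E_l$.
A fourth cumulant is never smaller than $-2$ times the squared variance, so
\[
- \partial_\theta^4 W_s(J + \theta f) \big|_{\theta = 0} \le 2 \left( \ip{f}{D^2 W_s(J) f} + \ip{g}{C_l g} \right)^2 .
\]
An action $\Gamma_s$ that violates this inequality cannot be continued to the scale $l$.
\end{remark}

\begin{corollary}
If $\Gamma$ is a complete solution, every $\Gamma_k$ is real analytic, so that its vertex expansion converges near each point of $\UU$.
Two complete solutions with the same regulator that agree at one scale on a non-empty open set of fields are identical.
\end{corollary}
\begin{proof}
The integral in \eqref{eq:Reconstruction} extends to $J \in \Omega_k + i \HH$.
There it is locally bounded and holomorphic on complex lines, and hence holomorphic.
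Thus $W_k$ is real analytic on $\Omega_k$, and so is $\Gamma_k$ by the analytic inverse function theorem.
If two solutions agree on an open set at the scale $k$, their functions $Z_k$ agree on its open image under $DE_k$.
By lemma \ref{lem:Laplace}(ii), they have the same measure.
\end{proof}

In finite dimensions we obtain a full classification.

\begin{corollary}
Let $\HH = \R^n$ and let $R$ be a divergent regulator on $(0,\infty)$ with $R_l - R_k$ invertible for all $k < l$.
Then \eqref{eq:Reconstruction} is a bijection between the complete solutions and the Borel measures $\mu$ on $\R^n$ that are not concentrated on an affine hyperplane and satisfy $\int e^{-\ip{\xi}{R_k \xi}/2} \dd \mu < \infty$ for all $k > 0$.
\end{corollary}
\begin{proof}
The measure of a complete solution has the first property because $D^2 W_k > 0$.
It has the second because $Z_s(J) < \infty$ for $s < k$ and $J \in \Omega_s$.

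Conversely, for such a measure \eqref{eq:Reconstruction} defines a finite solution of \eqref{eq:Heat} which is smooth in $J$ and has $D^2 W_k > 0$.
By the theory of exponential families \cite[Chapter 9]{BN}, $DW_k$ maps $\R^n$ onto the interior $\UU$ of the convex hull of the support of $\mu$.
The conjugate of the finite, smooth and strictly convex function $W_k$ is steep in the sense of (iii) \cite[Lemma 26.2 and Theorem 26.5]{Rockafellar}.
Remark \ref{rem:Converse} gives the remaining properties.
\end{proof}

\section{A Note on Infinite Volume}
\label{sec:InfiniteVolume}
A translation invariant regulator on $\R^d$ or $\mathbb{Z}^d$ is not of trace class, and the flow equation is then used with its value at $\phi = 0$ subtracted.
The process $X$ no longer takes values in $\HH$, so the preceding proofs do not apply.
We can still recover a measure at each scale if the solution clusters uniformly in the background field.

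In this section only, let $\sup I = \infty$ and let $R_k \ge 0$ be bounded operators with a strongly continuous derivative $\dot R_k \ge 0$.
Put $v_j = \dot R_k^{1/2} e_j$.
Let $\Gamma : I \times \HH \to \R$ have properties (i) and (ii) of definition \ref{def:Solution}, let $\partial_k \Gamma$ be jointly continuous, and suppose that
\begin{equation}
\label{eq:Subtracted}
\partial_k \Gamma_k(\phi) - \partial_k \Gamma_k(0) = \frac12 \sum_j \ip{v_j}{\left[ G_k(\phi) - G_k(0) \right] v_j} .
\end{equation}
We define $W_k$ and $Z_k$ by \eqref{eq:Dual} and write $\Delta_f u(J) = u(J + f) - u(J)$.
The additional hypotheses are as follows.
\begin{enumerate}[label=(\alph*)]
\item $\sup_\phi \| G_k(\phi) \|$ is locally bounded in $k$, and $\sup_\phi \ip{f}{G_k(\phi) f} \to 0$ as $k \to \infty$ for every $f \in \DD$.
\item For every $f \in \DD$, uniformly in $J \in \HH$ and locally uniformly in $k$,
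\[
\lim_{n \to \infty} \sum_{j > n} \left( \left| \ip{v_j}{\Delta_f D^2 W_k(J) v_j} \right| + \ip{v_j}{\Delta_f DW_k(J)}^2 \right) = 0 .
\]
\end{enumerate}
By (a), $E_k$ is strongly convex, so $\Omega_k = \HH$ and $DW_k$ is Lipschitz continuous.
For a spatially localised basis, (b) says that a local change of the source has a summable effect on distant one- and two-point functions.

\begin{theorem}
Under (a) and (b), for every $s \in I$ there is a unique probability field measure with Laplace transform $Z_s/Z_s(0)$.
\end{theorem}
\begin{proof}
We use the stochastic localisation process \cite{Eldan,BBD} with noise in finitely many directions only.
For $n \in \N$ and independent real Brownian motions $B^j$, let $J^n$ solve
\[
\dd J_t = \dot R_t \, DW_t(J_t) \, \dd t + \sum_{j \le n} v_j \, \dd B^j_t , \qquad J_s = 0 .
\]
The drift is Lipschitz continuous, so the solution exists for all $t \ge s$.
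Fix $f \in \DD$ and abbreviate $b_j = \ip{v_j}{\Delta_f DW_t}$ and $c_j = \ip{v_j}{\Delta_f D^2 W_t \, v_j}$.
As in \eqref{eq:WFlow}, equation \eqref{eq:Subtracted} gives
\[
\partial_t \Delta_f W_t = - \ip{\Delta_f DW_t}{\dot R_t DW_t} - \frac12 \sum_j \left( b_j^2 + c_j \right) .
\]
By It\^o's formula,
\[
\dd \left[ \Delta_f W_t(J^n_t) \right] = \sum_{j \le n} b_j \, \dd B^j_t - \frac12 \sum_{j \le n} b_j^2 \, \dd t - \frac12 \sum_{j > n} \left( b_j^2 + c_j \right) \dd t .
\]
By (a), the $b_j$ are bounded on $[s,l]$, so the first two terms exponentiate to a martingale.
By (b), the last term tends to zero uniformly.
Hence
\[
\lim_{n \to \infty} \E \exp \left[ \Delta_f W_l(J^n_l) \right] = \frac{Z_s(f)}{Z_s(0)} .
\]
Put $Y_{l,n} = DW_l(J^n_l)$.
Taylor's formula shows that
\[
0 \le \Delta_f W_l(J^n_l) - \ip{f}{Y_{l,n}} \le \frac12 \sup_\phi \ip{f}{G_l(\phi) f} ,
\]
and the right-hand side vanishes as $l \to \infty$.
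Along a suitable diagonal sequence, $\E e^{\ip{f}{Y_{l,n}}} \to Z_s(f)/Z_s(0)$ therefore holds for all $f \in \DD$ with rational coordinates.
By convexity it holds for all $f \in \DD$.
Lemmas \ref{lem:Limit} and \ref{lem:Laplace}(ii) complete the proof.
\end{proof}

\section{The Classical Action as a Boundary Condition}
\label{sec:Classical}
We return to trace-class regulators and take $\UU = \HH$.
It is customary to specify a solution by requiring that $\Gamma_k$, up to a constant, tend to a given classical action as $k \to \infty$.
That this limit holds for regularised functional integrals is proved in \cite{Ziebell}.
We now decide whether it singles out a solution.

\begin{theorem}
Let $\HH = \R^n$ and let $\Gamma$ be a complete solution.
If $\Gamma_k - c_k \to S$ locally uniformly for some constants $c_k$, then $\mu$ is a positive multiple of $e^{-S(\xi)} \dd \xi$.
In particular, $S$ determines $\Gamma$ up to an additive constant.
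\end{theorem}
\begin{proof}
By monotonicity and compactness of the unit sphere, the smallest eigenvalue $\lambda_k$ of $R_k$ tends to infinity.
Let $\gamma_k$ be the centred Gaussian density with covariance $R_k^{-1}$.
Equations \eqref{eq:Reconstruction} and \eqref{eq:Dual} give
\begin{equation}
\label{eq:Wilson}
(\gamma_k * \mu)(y) = \det \left( \frac{R_k}{2\pi} \right)^{1/2} \exp \left( - \inf_\phi \left[ \Gamma_k(\phi) + \frac12 \ip{\phi - y}{R_k (\phi - y)} \right] \right) .
\end{equation}
This is the familiar relation to the Wilsonian action \cite{Morris,MS}.
Fix $\delta > 0$ and let $y$ range over a compact set.
The function in square brackets is convex in $\phi$, and for large $k$ its values on $|\phi - y| = \delta$ exceed its value at $y$.
Its infimum thus lies between $\inf_{|\phi - y| \le \delta} \Gamma_k(\phi)$ and $\Gamma_k(y)$.
Consequently $a_k (\gamma_k * \mu) \to e^{-S}$ locally uniformly for suitable constants $a_k > 0$.

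Let $\chi$ be continuous with compact support.
Then $\gamma_k * \chi \to \chi$ pointwise.
Since $\lambda_k \to \infty$, the functions $|\gamma_k * \chi|$ are eventually dominated by a multiple of $\exp [ \ip{J}{\xi} - \frac12 \ip{\xi}{R_s \xi} ]$ for any fixed $(s,J) \in \Omega$.
This bound is $\mu$-integrable, so $\gamma_k * \mu \to \mu$ vaguely.
As $\mu \neq 0$, the constants $a_k$ converge to some $a \in (0,\infty)$, and $a \mu = e^{-S} \dd \xi$.
\end{proof}

In infinite dimensions the answer is different.
Put $d_k = \frac12 \ln \det (1 + R_k)$, so that $\frac12 |\phi|^2 + d_k$ is the solution describing a free field.
Let $n_k$ be the number of eigenvalues of $R_k$ that are at least one.
For a divergent regulator in infinite dimensions, $n_k \to \infty$ by the min-max principle.

\begin{theorem}
\label{thm:NonUniqueness}
Let $\dim \HH = \infty$ and let $\Gamma$ be a complete solution with $\Omega = I \times \HH$.
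Suppose that every field has a neighbourhood on which $\Gamma_k - d_k$ is bounded uniformly for large $k$, as is the case for the free field.
Then there are pairwise distinct complete solutions $\Gamma^\epsilon$, $\epsilon > 0$, such that every field has a neighbourhood on which
\[
0 \le \Gamma_k - \Gamma_k^\epsilon \le K \epsilon \, (2/3)^{n_k/2}
\]
for some constant $K$ and all large $k$.
\end{theorem}
\begin{proof}
Let $\nu$ be the field measure with independent centred Gaussian coordinates of variance $2$, and put $A_k = \frac12 + R_k$.
The generating functional of $\nu$ is
\[
Z^*_k(J) = \det (1 + 2R_k)^{-1/2} \exp \left[ \frac12 \ip{J}{A_k^{-1} J} \right] ,
\]
and it solves \eqref{eq:Heat}.
Set $Z^\epsilon = Z + \epsilon Z^*$ and $W^\epsilon = \ln Z^\epsilon$.
Since $W_k$ is convex, $D^2 W_k^\epsilon \ge (\epsilon Z_k^* / Z_k^\epsilon) A_k^{-1}$, so this Hessian is boundedly invertible.
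Moreover, $W_k^\epsilon \ge \ln (\epsilon Z_k^*)$ grows at least quadratically.
Hence $W_k^\epsilon - \ip{\cdot}{\phi}$ attains its minimum for every $\phi$, and $DW_k^\epsilon$ is onto.
By remark \ref{rem:Converse} we obtain a complete solution $\Gamma^\epsilon$.
Its measure is $\mu + \epsilon \nu$, so these solutions are distinct.

From $W^\epsilon \ge W$ we get $\Gamma^\epsilon \le \Gamma$.
Inserting $J = DE_k(\phi)$ into \eqref{eq:Inverse} for $\Gamma^\epsilon$ gives
\[
\Gamma_k(\phi) - \Gamma^\epsilon_k(\phi) \le \ln \left[ 1 + \epsilon \frac{Z^*_k(J)}{Z_k(J)} \right] \le \epsilon \frac{Z^*_k(J)}{Z_k(J)} .
\]
Completing the square, we find
\begin{equation}
\label{eq:Ratio}
\ln \frac{Z^*_k(J)}{Z_k(J)} = \Gamma_k(\phi) - \frac14 |\phi|^2 + \frac12 \left| A_k^{-1/2} \left( D\Gamma_k(\phi) - \frac12 \phi \right) \right|^2 - \frac12 \ln \det (1 + 2R_k) .
\end{equation}
Suppose that $|\Gamma_k - d_k| \le b$ on the closed ball of radius $2r$ around $\phi_0$, and let $|\phi - \phi_0| \le r$.
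If $\ip{h}{A_k h} \le r^2/2$, then $|h| \le r$, and convexity of $E_k$ gives
\[
\ip{D\Gamma_k(\phi)}{h} \le \Gamma_k(\phi + h) - \Gamma_k(\phi) + \frac12 \ip{h}{R_k h} \le 2b + \frac{r^2}{4} .
\]
Thus $|A_k^{-1/2} D\Gamma_k(\phi)|$ is bounded uniformly for large $k$.
By \eqref{eq:Ratio},
\[
\frac{Z^*_k(J)}{Z_k(J)} \le K \det \left[ (1 + R_k)(1 + 2R_k)^{-1} \right]^{1/2} \le K \, (2/3)^{n_k/2} . \qedhere
\]
\end{proof}

For the regulators of example \ref{ex:Manifold}, Weyl's law gives $n_k \ge c k^d$ for large $k$.
Already the free action is therefore the classical limit of a continuum of solutions, and these agree to all orders in $1/k$.
The limit of $\Gamma_k$ does not contain enough information to fix the theory.
By theorem \ref{thm:Reconstruction}, the measure $\mu$ does.

Two questions are left open.
We do not know whether hypotheses (a) and (b) of section \ref{sec:InfiniteVolume} can be removed.
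Furthermore, positivity of $\mu$ does not imply locality or reflection positivity, and it remains to characterise these properties in terms of $\Gamma$.

\end{document}
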